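\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\renewcommand{\qedsymbol}{$\blacktriangleleft$}\begin{proof}}{\end{proof}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

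\title[Spanning graphs of bounded degree in perturbed graphs]{Spanning graphs of bounded degree in dense graphs perturbed by a binomial or a geometric random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_n$ be an $n$-vertex graph with minimum degree at least $\alpha n$, and let $F$ be an arbitrary $n$-vertex graph of bounded maximum degree.
We ask how many random edges must be added to $H_n$ to create a copy of $F$.
We show that, for some $\eps>0$ independent of $F$ and $n$, no $H_n$ needs more than a constant times what the complete bipartite graph $K_{\eps n,(1-\eps)n}$ needs.
This holds for $G(n,p)$ for all $p$, and for the random geometric graph $G^d(n,r)$ for all $r\geq(\log n/n)^{1/d}$, where we also express the threshold through a deterministic parameter of $F$.
Already for $r=Cn^{-1/d}$, we show that a.a.s.\ $H_n\cup G^d(n,r)$ contains all bounded-degree spanning trees if $\alpha>0$, and all bounded-degree spanning graphs with an excluded minor if $\alpha>1/2$.
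\end{abstract}
\maketitle

\section{Introduction}

\subsection{Randomly perturbed graphs}

An $n$-vertex graph with $n\geq3$ is Hamiltonian if its minimum degree is at least $n/2$~\cite{Dirac}, and the binomial random graph $G(n,p)$ is asymptotically almost surely (a.a.s.)\ Hamiltonian once $p\geq C\log n/n$~\cite{Posa}.
Bohman, Frieze and Martin~\cite{BFM} discovered that the two effects can be combined.
Let $\cH_\alpha^n$ be the set of $n$-vertex graphs with minimum degree at least $\alpha n$.
They showed that for every $\alpha>0$ there is a constant $C$ such that $H_n\cup G(n,C/n)$ is a.a.s.\ Hamiltonian whenever $H_n\in\cH_\alpha^n$.

The same question has since been answered for many other spanning graphs $F$, including bounded-degree trees~\cite{KKS}, factors~\cite{BTW,HMT,AKRT} and the square of a Hamilton cycle~\cite{BPSS}.
The most general method is that of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}.
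It embeds $F$ provided that an almost spanning part of $F$ can be embedded and then extended, and the extension has to be verified separately for each $F$.

These thresholds are found one family at a time, yet for small $\alpha$ the lower bounds come from the same graph: the complete bipartite graph $K^n_\alpha$ with parts of sizes $\alpha n$ and $(1-\alpha)n$.
We show that this is a general phenomenon.

\subsection{Random geometric graphs}

The random geometric graph $G^d(n,r)$ is formed by giving each of $n$ vertices an independent uniform position in $[0,1]^d$ and joining the pairs at Euclidean distance at most $r$.
It becomes connected, and Hamiltonian, when $r$ has order $(\log n/n)^{1/d}$~\cite{Penrose,BBKMW}.
Other spanning graphs can appear far later.
For instance, some bounded-degree spanning trees need $r$ of order $1/\log n$~\cite{ELMW,ADILS}; see also~\cite{E26} for powers of grids and other wide spanning structures.

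Call $r^*=r^*(n)$ a \emph{perturbed threshold} for an $n$-vertex graph $F$ (given $\alpha$ and $d$) if $H_n\cup G^d(n,r)$ a.a.s.\ contains $F$ for every $H_n\in\cH^n_\alpha$ when $r=\omega(r^*)$, and a.a.s.\ fails to contain $F$ for some $H_n\in\cH^n_\alpha$ when $r=o(r^*)$.
Espuny D\'iaz~\cite{E23} proved that $n^{-1/d}$ is a perturbed threshold for a Hamilton cycle when $\alpha<1/2$.
Espuny D\'iaz and Hyde~\cite{EH} extended this to each fixed power of a Hamilton cycle, and so obtained the upper bound $O(n^{-1/d})$ for every $F$ of bounded bandwidth and every $\alpha>0$.
Their theorem does not cover, for example, binary trees or planar lattices.

\subsection{Spanning graphs of bounded degree}

Our main result treats all graphs of bounded degree, in both models.
We write $F\subseteq G$ if $G$ contains a copy of $F$.
Error terms are uniform in $F$, $H_n$, $p$ and $r$.

\begin{theorem}\label{thm:main}
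For all integers $d,\Delta\geq1$ and $\alpha\in(0,1/2)$ there exist $\eps,C>0$ such that the following hold for every $n$-vertex graph $F$ with $\Delta(F)\leq\Delta$ and every $H_n\in\cH^n_\alpha$.
\begin{enumerate}
\item\label{main:bin} For every $p$,
\[\PP[F\subseteq H_n\cup G(n,Cp)]\geq\PP[F\subseteq K^n_\eps\cup G(n,p)]-o(1).\]
\item\label{main:geo} For every $r\geq(\log n/n)^{1/d}$,
\[\PP[F\subseteq H_n\cup G^d(n,Cr)]\geq\PP[F\subseteq K^n_\eps\cup G^d(n,r)]-o(1).\]
\end{enumerate}
\end{theorem}

Thus, in these ranges and up to a constant factor, the perturbed threshold of $F$ lies between its thresholds for the two hosts $K^n_\alpha$ and $K^n_\eps$.
One cannot take $\eps=\alpha$, even for $p=0$.
Indeed, a path on $2\alpha n$ vertices together with isolated vertices lies in $K^n_\alpha$, but not in a disjoint union of cliques with orders between $\alpha n+1$ and $2\alpha n-1$.

In the geometric model we can identify the threshold.
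Our colourings $c\colon V(F)\to[k]$ need not be proper, and $F_c$ denotes the spanning subgraph formed by the monochromatic edges.
We call $c$ \emph{$\eps$-lopsided} if all but at most $\eps n$ vertices have colour~$1$.
An \emph{$s$-layout} of a graph $J$ is a map $g\colon V(J)\to\mathbb{Z}^d$ which is at most $s$-to-one and satisfies $\lVert g(x)-g(y)\rVert_\infty\leq1$ for every edge $xy$.
For an $n$-vertex graph $J$, let $w_d(J)$ be the least $s$ such that $J$ has an $s$-layout in a box $[m]^d$ with $sm^d\leq2n$.
This is a $d$-dimensional analogue of bandwidth.
Set
\[w_d^{k,\eps}(F)\coloneqq\min\{w_d(F_c):c\text{ is an $\eps$-lopsided $k$-colouring of }F\}.\]

\begin{theorem}\label{thm:width}
For all integers $d,\Delta\geq1$, $k\geq2$ and $\alpha\in(\frac{k-2}{k-1},1)$ there exist $\eps,C>0$ such that the following hold for every $n$-vertex graph $F$ with $\Delta(F)\leq\Delta$.
\begin{enumerate}
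\item\label{width:up} If $H_n\in\cH^n_\alpha$ and $nr^d\geq C(w_d^{k,\eps}(F)+\log n)$, then a.a.s.\ $F\subseteq H_n\cup G^d(n,r)$.
\item\label{width:low} If $\alpha'\in(0,1/2)$ and $w_d^{2,\alpha'}(F)>2^{d+4}(nr^d+\log n)$, then a.a.s.\ $F\not\subseteq K^n_{\alpha'}\cup G^d(n,r)$.
\end{enumerate}
\end{theorem}

In particular, for $r^*\geq(\log n/n)^{1/d}$, the perturbed threshold of $F$ is $O(r^*)$ for every $\alpha>0$ if and only if $w_d^{2,\eps}(F)=O(n(r^*)^d)$ for every $\eps>0$.
Below the connectivity threshold we do not obtain a characterisation, but we have the following sufficient conditions.

\begin{theorem}\label{thm:sparse}
For all integers $d,\Delta\geq1$, $k\geq2$ and $\alpha\in(\frac{k-2}{k-1},1)$ there exist $\eps,C>0$ such that the following holds.
Let $H_n\in\cH^n_\alpha$, let $s\geq1$, and let $c$ be an $\eps$-lopsided $k$-colouring of an $n$-vertex graph $F$ with $\Delta(F)\leq\Delta$.
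Then a.a.s.\ $F\subseteq H_n\cup G^d(n,r)$, provided that either
\begin{enumerate}
\item\label{sparse:comp} every component of $F_c$ has at most $s$ vertices and $nr^d\geq Cs$, or
\item\label{sparse:band} $d\geq2$, $F_c$ has bandwidth at most $s$ and $r\geq Csn^{-1/d}$.
\end{enumerate}
\end{theorem}

Part~\ref{sparse:comp} with $k=2$ contains the upper bounds of~\cite{E23,EH}: in a fixed power of a cycle, give colour~$2$ to short, widely spaced intervals.

The difficulty in these theorems is that a vertex of $F$ incident with a bichromatic edge may only use a small fraction of $V(H_n)$, which depends on where its neighbours went.
As $F$ is arbitrary, we have no embedding procedure into which such restrictions could be built.
We avoid the need for one through an adaptive form of McDiarmid's coupling~\cite{McD}.
It shows that restrictions which always leave a fraction $q$ of the choices do no more harm than keeping each site independently with probability $q$.
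To cover all vertices we use the reservoir sets and switchings of~\cite{BMPP} in the binomial model.
In the geometric model we use a tessellation and, as in~\cite{E23,EH}, absorb leftover vertices with edges of $H_n$.

\subsection{Applications}

Combining our results with the theory of clustered colourings gives the following.

\begin{corollary}\label{cor:minor}
For all integers $d,\Delta,t\geq1$ and $\alpha\in(0,1)$ there exists $C$ such that the following hold for every $H_n\in\cH^n_\alpha$.
\begin{enumerate}
\item\label{minor:tw} If $nr^d\geq C$, then a.a.s.\ $H_n\cup G^d(n,r)$ simultaneously contains all $n$-vertex graphs with maximum degree at most $\Delta$ and treewidth at most $t$.
\item\label{minor:half} If $\alpha>1/2$ and $nr^d\geq C$, then a.a.s.\ $H_n\cup G^d(n,r)$ simultaneously contains all $n$-vertex $K_t$-minor-free graphs with maximum degree at most $\Delta$.
\item\label{minor:all} If $nr^d\geq\exp(C\sqrt{\log n})$ and $F$ is an $n$-vertex $K_t$-minor-free graph with $\Delta(F)\leq\Delta$, then a.a.s.\ $F\subseteq H_n\cup G^d(n,r)$.
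\end{enumerate}
\end{corollary}

For bounded-degree trees, then, a dense graph reduces the number of geometric edges required from order $n^2/(\log n)^d$ to order $n$.
The radius $n^{-1/d}$ is optimal for trees when $\alpha<1/2$, and for planar graphs when $1/2<\alpha<3/4$ (see Section~\ref{sec:lower}).
Above these ranges no random edges are needed, by the bandwidth theorem~\cite{BST}.

The condition $\alpha>1/2$ in~\ref{minor:half} cannot be dropped when $d=1$, and sublinear bandwidth cannot replace the excluded minor.
Let $T^D_L$ be the graph on $[L]^D$ in which two vertices are adjacent if they differ by a non-zero $0/1$ vector.
It has $n=L^D$ vertices, bounded degree and bandwidth $O(n/L)$, and $T^2_L$ is the triangular lattice.

\begin{proposition}\label{prop:hex}
Let $d\geq1$.
\begin{enumerate}
\item\label{hex:two} For $\alpha\in(0,1/2)$, a perturbed threshold for $T^2_L$ is $\log n/n$ if $d=1$, and $n^{-1/d}$ if $d\geq2$.
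\item\label{hex:high} Let $k\geq2$, $\alpha<1-1/k$ and $D=2^dk$. If $nr^d=o(n^{1/D})$, then there is $H_n\in\cH_\alpha^n$ such that a.a.s.\ $T^D_L\not\subseteq H_n\cup G^d(n,r)$.
\end{enumerate}
\end{proposition}

In the binomial model we obtain a first moment formula, accurate up to logarithmic factors.
Let $p_{\mathrm E}(J)$ be the least $p$ for which every subgraph of $J$ has at least one copy in $G(n,p)$ in expectation.
Let $q_\eps(F)$ be the minimum of $p_{\mathrm E}(F_c)$ over all $\eps$-lopsided $2$-colourings $c$.

\begin{corollary}\label{cor:moment}
For every integer $\Delta\geq1$ and $\alpha\in(0,1/2)$ there is $\eps>0$ such that the following holds for every $n$-vertex graph $F$ with $\Delta(F)\leq\Delta$.
If $H_n\in\cH^n_\alpha$ and $p\geq q_\eps(F)(\log n)^4$, then a.a.s.\ $F\subseteq H_n\cup G(n,p)$.
If $p<q_\alpha(F)/(\log n)^3$, then a.a.s.\ $F\not\subseteq K^n_\alpha\cup G(n,p)$.
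\end{corollary}

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$, and $V^{(2)}$ for the set of pairs from $V$.
For $X\subseteq V(F)$, let $N_F[X]$ consist of $X$ and all its neighbours, and let $N_F(X)=N_F[X]\setminus X$.
A set is \emph{$2$-independent} if its vertices are at pairwise distance at least $3$.
If $\Delta(F)\leq\Delta$, then every $U\subseteq V(F)$ has a $2$-independent subset of size at least $|U|/(\Delta^2+1)$.
A \emph{$q$-random subset} contains each element independently with probability $q$.
For $p\geq1$, $G(n,p)$ is complete.
The \emph{cells of side $1/m$} are the $m^d$ congruent cubes which tile $[0,1]^d$; we identify a cell with the set of vertices positioned in it.
Constants in a hierarchy $a\ll b$ are chosen from right to left.
We assume that $n$ is large and ignore inessential rounding.

We use two standard concentration bounds (see~\cite[Chapter~2]{JLR}).
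A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $\e^{-\mu/8}$, and is at least $2\mu'$ with probability at most $\e^{-\mu'/3}$ for any $\mu'\geq\mu$.
By Azuma's inequality, a function of a uniformly random bijection between $n$-sets which changes by at most $2$ under a transposition falls $t$ below its mean with probability at most $\e^{-t^2/(8n)}$.

\subsection{A comparison lemma}

The following is the form of McDiarmid's argument~\cite{McD} that we need.

\begin{lemma}\label{lem:compare}
Let $I$ be a finite totally ordered set, let $(\xi_i)_{i\in I}$ be random variables taking finitely many values, and let $O$ be a $q$-random subset of $I$.
Consider finitely many \emph{witnesses} $w$, each with a \emph{support} $I_w\subseteq I$ and, for each $i\in I_w$, an event $\mathcal E(w,i)$ determined by $(\xi_j)_{j\leq i}$.
Suppose that $\PP[\mathcal E(w,i)\mid(\xi_j)_{j<i}]\geq q$ whenever $\mathcal E(w,j)$ holds for all $j\in I_w$ with $j<i$.
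Then
\[\PP[\exists w:\mathcal E(w,i)\text{ holds for all }i\in I_w]\geq\PP[\exists w:I_w\subseteq O].\]
\end{lemma}

\begin{proof}
Take $I=[N]$, and $O$ independent of the $\xi_i$.
For $0\leq t\leq N$, let $\mathcal A_t$ be the event that, for some $w$, $\mathcal E(w,i)$ holds for all $i\in I_w$ with $i\leq t$, and $i\in O$ for all $i\in I_w$ with $i>t$.
It suffices to show that $\PP[\mathcal A_t]\geq\PP[\mathcal A_{t-1}]$ for each $t\in[N]$.

Condition on $\xi_1,\ldots,\xi_{t-1}$ and on $O\setminus[t]$.
Call $w$ \emph{alive} if it meets these requirements for all $i\in I_w\setminus\{t\}$.
If no witness is alive, both events fail.
If some alive witness has $t\notin I_w$, both hold.
Otherwise, $\mathcal A_{t-1}$ holds exactly when $t\in O$, which has probability $q$.
On the other hand, $\mathcal A_t$ contains $\mathcal E(w,t)$ for any alive $w$, and this has probability at least $q$.
\end{proof}

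\subsection{Greedy embeddings}

Next we record the usual greedy embedding into regular pairs, in a form which allows the vertices to arrive in any order.

\begin{lemma}\label{lem:greedy}
Let $k\geq2$, $\Delta\geq1$ and $\alpha\in(\frac{k-2}{k-1},1)$.
There is $\eta>0$ such that every $H_n\in\cH^n_\alpha$ has a family $\cS$ of $n^{O(1)}$ vertex sets, each of size at least $\eta n$, which includes $V(H_n)$ and all neighbourhoods $N_{H_n}(u)$ and has the following property.
For every properly $k$-coloured graph $J$ with $\Delta(J)\leq\Delta$, some injective partial maps from $V(J)$ to $V(H_n)$ can be declared \emph{good} so that
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} the empty map is good, and a good map sends the edges inside its domain to edges of $H_n$;
\item\label{G2} if $\phi$ is good and $x$ is not in its domain, then there is $S\in\cS$ such that every $v\in S$ is adjacent in $H_n$ to the images of all embedded neighbours of $x$, and extending $\phi$ by $x\mapsto v$ gives a good map unless $v$ is already in the image of $\phi$.
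\end{enumerate}
\end{lemma}

\begin{proof}
By the regularity lemma and Tur\'an's theorem (see~\cite{KS}), there is $\rho=\rho(k,\alpha)>0$ such that, for every $\zeta>0$ and some $\nu>0$, $H_n$ contains disjoint sets $V_1,\ldots,V_k$ of size at least $\nu n$ which are pairwise $\zeta$-regular with density at least $2\rho$.
Take $\zeta=\rho^\Delta/(2\Delta)$.
A \emph{candidate set} is the common neighbourhood in some $V_i$ of at most $\Delta$ vertices, provided that its size is at least $\rho^\Delta|V_i|$.

Given a candidate set $Y\subseteq V_i$ and at most $\Delta$ candidate sets $Y'$ in other parts, let $S$ consist of the $v\in Y$ with at least $\rho|Y'|$ neighbours in each $Y'$.
By regularity, $|S|\geq(\rho^\Delta-\Delta\zeta)|V_i|\geq\rho^\Delta\nu n/2$.
Let $\cS$ consist of all these sets $S$, together with $V(H_n)$ and the neighbourhoods, and let $\eta=\min\{\alpha,\rho^\Delta\nu/2\}$.

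Call an injective partial map \emph{good} if it preserves edges, sends vertices of colour $i$ into $V_i$, and satisfies the following.
For each unembedded vertex $y$, of colour $i$ and with $j$ embedded neighbours say, the common neighbourhood $Y(y)$ in $V_i$ of the images of these neighbours has size at least $\rho^j|V_i|$.
Then \ref{G1} is clear.
For~\ref{G2}, use the set $S$ defined by $Y(x)$ and the sets $Y(y)$ of the unembedded neighbours $y$ of $x$.
\end{proof}

In Sections~\ref{sec:bin} and~\ref{sec:geo} we fix $k$, $\Delta$, $\alpha$ and $H_n$ as in Lemma~\ref{lem:greedy}, write $V=V(H_n)$, and let $\eta$ and $\cS$ be as given there.
The graph $F$ always has $n$ vertices and maximum degree at most $\Delta$.

\section{Proof of Theorem~\ref{thm:main}\ref{main:bin}}\label{sec:bin}

We prove a more general statement.

\begin{theorem}\label{thm:bin}
There exist $\eps,C>0$, depending only on $k$, $\Delta$ and $\alpha$, such that the following holds.
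Let $G_1,\ldots,G_k$ be independent copies of $G(n,p)$.
Let $\theta$ be the probability that $F$ has an $\eps$-lopsided $k$-colouring $c$ with $F[c^{-1}(i)]\subseteq G_i$ for all $i\in[k]$.
Then $\PP[F\subseteq H_n\cup G(n,Cp)]\geq\theta-o(1)$.
\end{theorem}

For $k=2$ this implies Theorem~\ref{thm:main}\ref{main:bin}.
Indeed, a copy of $F$ in $K^n_\eps\cup G(n,p)$ gives an $\eps$-lopsided colouring whose classes embed in the two independent random graphs induced on the parts of $K^n_\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
Let
\[\beta=\frac{\eta(\alpha/2)^\Delta}{4\Delta^2+4},\qquad\eps=\frac{\beta}{4(\Delta+1)^2},\qquad M=\left\lceil\frac{16k}{\beta^2}\right\rceil,\qquad C=(M+1)^2.\]
With each $\eps$-lopsided colouring $c$ we associate the following objects.
Let $X=N_F[V(F)\setminus c^{-1}(1)]$, so that $X$ contains all bichromatic edges and $|N_F[X]|\leq\beta n/4$.
Let $J$ be the graph of bichromatic edges on $X$.
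It is properly coloured by $c$, and we fix its good maps.
Finally, fix a $2$-independent set $Z\subseteq V(F)\setminus N_F[X]$ with $|Z|\geq n/(2\Delta^2+2)$.

A \emph{plan} consists of such a colouring $c$, a bijection $\psi\colon V(F)\to V$, and injections $\psi_i\colon c^{-1}(i)\to V$ for $2\leq i\leq k$.
We write $\psi_1$ for the restriction of $\psi$ to $c^{-1}(1)$.
The plan is \emph{realised} if $\psi_i$ embeds $F[c^{-1}(i)]$ into $G_i$ for every $i\in[k]$.
Following~\cite{BMPP}, define the reservoir sets
\[R(u)\coloneqq\{\psi(z):z\in Z,\ \psi(N_F(z))\subseteq N_{H_n}(u)\}\qquad(u\in V).\]
The plan is \emph{flexible} if $|R(u)\cap S|\geq\beta n$ for all $u\in V$ and $S\in\cS$.

\begin{claim}\label{cl:plan}
With probability at least $\theta-o(1)$, some flexible plan is realised.
\end{claim}

\begin{claimproof}
Fix $c$ and let $\psi$ be uniformly random.
Each $z\in Z$ contributes to $R(u)\cap S$ with probability at least $\eta(\alpha/2)^\Delta$, so $|R(u)\cap S|$ has mean at least $2\beta n$.
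The sets $N_F[z]$ with $z\in Z$ are disjoint, so a transposition changes this size by at most $2$.
By Azuma's inequality and a union bound over $n^{O(1)}$ pairs $(u,S)$, the plan is flexible with probability $1-o(1)$, uniformly in $c$.

With probability $\theta$ some plan is realised; choose one as a function of $G_1,\ldots,G_k$.
Now apply an independent uniformly random permutation of $V$ to both $G_1$ and $\psi$.
The distribution of $(G_1,\ldots,G_k)$ is unchanged, the new plan is realised, and its bijection is uniform given its colouring.
\end{claimproof}

Let $T$ be a set of new vertices, divided into $M$ blocks of size $\beta n/4$.
Let $\Gamma$ be a binomial random graph on $V\cup T$ with edge probability $p$.
A \emph{lift} of a plan is an embedding $\chi$ of $F_c$ into $\Gamma$ such that $\chi(X)\subseteq T$ and $\chi=\psi$ outside $X$.
Let $O$ be a $(\beta/2)$-random subset of $T$, independent of $\Gamma$.

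\begin{claim}\label{cl:lift}
With probability at least $\theta-o(1)$, some flexible plan has a lift $\chi$ with $\chi(X)\subseteq O$.
\end{claim}

\begin{claimproof}
Since $\mathbb E|O|\geq2kn$, a.a.s.\ $|O|\geq kn$.
Condition on such an $O$, and fix injections $\iota_1,\ldots,\iota_k\colon V\to O$ with disjoint images.
For each plan, let $\chi(x)=\iota_{c(x)}(\psi_{c(x)}(x))$ for $x\in X$, and let $\chi=\psi$ elsewhere.
This map is injective.

To each index $(i,uv)\in I\coloneqq[k]\times V^{(2)}$ we attach a \emph{bundle} of pairs.
For $i=1$ it consists of the four pairs between $\{u,\iota_1(u)\}$ and $\{v,\iota_1(v)\}$, and for $i\geq2$ of the single pair $\iota_i(u)\iota_i(v)$.
The bundles are disjoint.
An edge $xy$ of $F_c$ of colour $i$ is sent by $\chi$ into the bundle of $(i,\psi_i(x)\psi_i(y))$, and distinct edges give distinct indices.

Apply Lemma~\ref{lem:compare} with $q=p$, where each $\xi$ records which pairs of one bundle are edges of $\Gamma$.
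The witnesses are the flexible plans.
The support of a plan is the set of indices given by the edges of $F_c$, and its event at such an index is that $\chi(x)\chi(y)\in E(\Gamma)$ for the corresponding edge $xy$.
A $p$-random subset of $I$ is the same as a sample of $(G_1,\ldots,G_k)$, and it contains the support of a plan exactly when the plan is realised.
So the claim follows from Claim~\ref{cl:plan}.
\end{claimproof}

Define $\lambda\colon V\cup T\to V$ to be the identity on $V$ and a uniformly random injection on each block of $T$.
These injections are independent of each other and of $\Gamma$.

\begin{claim}\label{cl:label}
With probability at least $\theta-o(1)$, some flexible plan has a lift $\chi$ such that $\lambda\circ\chi$ restricted to $X$ is a good map for $J$, and $\lambda(\chi(x))\in R(\psi(x))$ for all $x\in X$.
\end{claim}

\begin{claimproof}
Condition on $\Gamma$, order $T$ block by block, and let $\xi_a=\lambda(a)$ for $a\in T$.
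A witness is a flexible plan together with a lift $\chi$, and its support is $\chi(X)$.
Its event at $a=\chi(x)$ is that $\lambda\circ\chi$ is good on $\{y\in X:\chi(y)\leq a\}$ and that $\lambda(a)\in R(\psi(x))$.

Suppose that the earlier events of this witness hold.
By~\ref{G2} there is $S\in\cS$ such that the event at $a$ holds whenever $\lambda(a)\in R(\psi(x))\cap S$, apart from at most $|X|\leq\beta n/4$ values already taken.
The variable $\lambda(a)$ is uniform on the vertices not used earlier in its block, which excludes at most $\beta n/4$ further values.
By flexibility, the event has conditional probability at least $\beta/2$.
Now apply Lemma~\ref{lem:compare} with $q=\beta/2$, average over $\Gamma$, and use Claim~\ref{cl:lift}.
\end{claimproof}

Let $G$ be the graph on $V$ whose edges are the pairs $\lambda(a)\lambda(b)$ with $ab\in E(\Gamma)$ and $\lambda(a)\neq\lambda(b)$.
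Each vertex has at most $M+1$ preimages under $\lambda$.
Given $\lambda$, the edges of $G$ are therefore independent and have probability at most $Cp$, so we may assume that $G$ is a subgraph of $G(n,Cp)$.
It remains to show that the event in Claim~\ref{cl:label} implies $F\subseteq H_n\cup G$.

For each $x\in X$ there is $z_x\in Z$ with $\lambda(\chi(x))=\psi(z_x)$ and $\psi(N_F(z_x))\subseteq N_{H_n}(\psi(x))$.
The $z_x$ are distinct, as good maps are injective.
Obtain a bijection $\phi$ from $\psi$ by exchanging the images of $x$ and $z_x$ for every $x\in X$.
Then $\phi=\lambda\circ\chi$ except at the vertices $z_x$.

The neighbours of $z_x$ lie outside $X\cup Z$ and keep their images, so $\phi$ sends the edges at $z_x$ into $H_n$.
It sends the bichromatic edges into $H_n$ by~\ref{G1}.
Every other edge of $F$ is sent by $\chi$ into $\Gamma$, and hence by $\phi$ into $G$.
\end{proof}

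\section{Upper bounds in the geometric model}\label{sec:geo}

We first embed a small part of $F$, and then pack the rest into cells.
An \emph{$(\eps,s)$-frame} of $F$ is a pair $(c,X)$, where $c$ is a $k$-colouring and $X\subseteq V(F)$ has size at most $\eps n$, such that
\begin{itemize}
\item all vertices outside $X$ have colour $1$;
\item no edge of $F_c$ has exactly one endpoint in $X$; and
\item every component of $F-X$ has at most $s$ vertices.
\end{itemize}
We call the components of $F-X$ \emph{islands}, and the vertices of $N_F(X)$ \emph{roots}.

Let $G=G^d(n,r)$.
A \emph{placement} of the frame is an injection $\phi\colon X\to V$ with two properties.
First, it sends the monochromatic edges of $F[X]$ into $G$ and the other edges of $F[X]$ into $H_n$.
Second, for each root $y$ there is $S_y\in\cS$ all of whose vertices are adjacent in $H_n$ to all of $\phi(N_F(y)\cap X)$.
Throughout, $\gamma\coloneqq\eta^2/10$.

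\subsection{Placing and completing a frame}

\begin{lemma}\label{lem:place}
A given frame $(c,X)$ fails to have a placement with probability at most
\[\PP[F_c[X]\not\subseteq G^d(\gamma n,r)]+\e^{-\gamma n/4}.\]
\end{lemma}

\begin{proof}
Generate $G$ by choosing $n$ independent uniform points, indexed by $[n]$, and then labelling them by a uniformly random bijection $\lambda\colon[n]\to V$.
Condition on the points, and let $I=[\eta n/2]$ and $\xi_a=\lambda(a)$.
Let $J$ be the graph of bichromatic edges of $F$.

The witnesses are the injections $\chi\colon X\to I$ which send each edge of $F_c[X]$ to a pair of points at distance at most $r$.
The support of $\chi$ is $\chi(X)$, and its event at $a$ is that $\lambda\circ\chi$ is good for $J$ on $\{y\in X:\chi(y)\leq a\}$.
Fewer than $\eta n/2$ labels are used before $a$, so by~\ref{G2} Lemma~\ref{lem:compare} applies with $q=\eta/2$.
If all events of $\chi$ hold, then $\lambda\circ\chi$ is a placement, by~\ref{G1} and by~\ref{G2} applied to each root.

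A $q$-random subset $O$ of $I$ has size at least $\gamma n$ with probability at least $1-\e^{-\gamma n/4}$.
Given such an $O$, its first $\gamma n$ points induce a copy of $G^d(\gamma n,r)$.
The lemma follows by averaging over the points.
\end{proof}

\begin{lemma}\label{lem:fill}
There exist $\eps_0,C_0>0$, depending only on $d$, $\Delta$ and $\eta$, such that the following holds.
If $s\geq1$ and $nr^d\geq C_0s$, then a.a.s.\ $H_n\cup G$ contains every $F$ which has an $(\eps_0,s)$-frame with a placement.
\end{lemma}

\begin{proof}
Let $1/C_0,\eps_0\ll\delta\ll\beta\ll\eta,1/\Delta,1/d$.
We may assume that $r<\sqrt d$, as otherwise $G$ is complete.
Use cells of side $1/\lceil\sqrt d/(\delta^2r)\rceil$, so that each cell is a clique of $G$.
Let $N$ be the number of cells and let $K=n/N$.
Then $N\geq\delta^{-2}$ and $K\geq\sqrt{C_0}\,s$.
Say that a cell $Q$ \emph{suits} $S\in\cS$ if $|Q\cap S|\geq\eta K/2$.

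\begin{claim}\label{cl:cells}
A.a.s.\ each $S\in\cS$ is suited by all but at most $N/K$ cells, and any $5\delta N$ cells contain at most $10\delta n$ vertices in total.
\end{claim}

\begin{claimproof}
Let $t=\lfloor N/K\rfloor+1$.
Any $t$ given cells together contain fewer than $\eta Kt/2$ vertices of $S$ with probability at most $\e^{-\eta Kt/8}$.
There are at most $(\e K)^t\leq\e^{\eta Kt/16}$ choices of the cells, and $Kt\geq\max\{N,K\}\geq\sqrt n$.
So a union bound over $\cS$ gives the first statement.
The second fails with probability at most $2^{n/K}\e^{-5\delta n/3}=o(1)$.
\end{claimproof}

Assume that these properties hold; the rest of the proof is deterministic.
Fix $F$, a frame $(c,X)$ and a placement $\phi$, and write $Q^\circ=Q\setminus\phi(X)$.
Call a cell \emph{usable} if it suits $V$, contains at most $\beta K$ vertices of $\phi(X)$, and suits $N_{H_n}(u)$ for all but at most $\delta^2n$ vertices $u$.
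The number of other cells is at most
\[\frac NK+\frac{\eps_0N}{\beta}+\frac{N}{\delta^2K}\leq\delta N.\]
If a usable cell $Q$ suits $S$, then
\begin{equation}\label{eq:room}
|Q^\circ\cap S|\geq\eta K/3.
\end{equation}
Set aside $\lceil\delta N\rceil$ usable cells.
They contain at least $\delta\eta n/3\geq2\delta^2n$ vertices outside $\phi(X)$.
Call the remaining usable cells \emph{active}, so that all but at most $3\delta N$ cells are active.
We proceed in three steps.

\smallskip
\emph{Step 1: assigning the islands.}
We assign each island to an active cell which suits $S_y$ for all roots $y$ of the island.
We require that each cell $Q$ receives at most $\beta K$ roots, and at most $|Q^\circ|+\beta K$ vertices in total.

Do this greedily, and suppose that some island cannot be assigned.
At most $sN/K\leq\delta N$ cells fail to suit one of its sets $S_y$.
There are at most $\Delta\eps_0n$ roots, so at most $\delta N$ cells have received more than $\beta K/2$ roots.
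Since $s\leq\beta K/2$, all but at most $5\delta N$ cells $Q$ must already have received more than $|Q^\circ|+\beta K/2$ vertices.
By Claim~\ref{cl:cells}, the number of assigned vertices then exceeds $n-|X|-10\delta n+\beta n/4>n-|X|$, which is impossible.

Call $Q$ \emph{overfull} if it has received $|Q^\circ|+t_Q$ vertices with $t_Q>0$.
Note that $t_Q\leq\beta K$.
For every other cell $Q$, embed its islands into $Q^\circ$, first sending each root $y$ into $S_y$; this is possible by~\eqref{eq:room}.
Let $U$ be the set of vertices of these other cells which are still unused.
Then $|U|=\sum_Qt_Q$, and $|U|\geq2\delta^2n$ because of the cells set aside.

\smallskip
\emph{Step 2: distributing the unused vertices.}
Consider the balanced bipartite graph with $U$ on one side and $t_Q$ copies of each overfull cell $Q$ on the other, in which $u$ is joined to the copies of $Q$ if $Q$ suits $N_{H_n}(u)$.
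Each copy has at most $\delta^2n$ non-neighbours, as $Q$ is usable.
Each $u$ has at most $(N/K)\beta K\leq\delta^2n$ non-neighbours, by Claim~\ref{cl:cells}.
So the minimum degree is at least $|U|/2$, and there is a perfect matching by Hall's theorem.

\smallskip
\emph{Step 3: filling the overfull cells.}
An overfull cell $Q$ has received more than $\eta K/3$ vertices, of which at most $(\Delta+1)\beta K$ are roots or neighbours of roots.
Among the others, choose a $2$-independent set $Z_Q$ of size $t_Q$.
Map its vertices $z$ bijectively to the vertices $u_z\in U$ matched with $Q$.

Exactly $|Q^\circ|$ assigned vertices remain.
We must send each root $y$ into $S_y$, and each neighbour of a vertex $z\in Z_Q$ into $N_{H_n}(u_z)$.
At most $(\Delta+1)\beta K$ vertices have such a requirement, and none has two.
By~\eqref{eq:room} we can embed them greedily into $Q^\circ$, and then embed the rest arbitrarily into $Q^\circ$.

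\smallskip
We have extended $\phi$ to a bijection.
The edges between $X$ and the roots, and the edges at the sets $Z_Q$, are sent into $H_n$.
All other edges of the islands are sent inside cells, and hence into $G$.
\end{proof}

The next lemma turns a lopsided colouring with a layout into a frame.

\begin{lemma}\label{lem:frame}
Let $c$ be an $\eps$-lopsided $k$-colouring of $F$, let $g$ be an $s$-layout of $F_c$ in $\mathbb Z^D$, and let $M\geq1$ be an integer.
Then $F$ has a $((\Delta+1)^2\eps+D/M,\,M^Ds)$-frame $(c',X)$ with $E(F_{c'})\subseteq E(F_c)$.
\end{lemma}

\begin{proof}
Let $B=V(F)\setminus c^{-1}(1)$ and $B'=N_F[B]$.
For some residue $a$ modulo $M$, the set $W$ of vertices $x$ such that some coordinate of $g(x)$ is congruent to $a$ has size at most $Dn/M$.
Let $X=N_F[B']\cup W$, which is small enough.
Obtain $c'$ from $c$ by changing the colour of all vertices of $X\setminus B'$ to $2$.

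No recoloured vertex has a neighbour in $B$, and all edges avoiding $B$ are monochromatic under $c$.
Hence $E(F_{c'})\subseteq E(F_c)$.
An edge leaving $X$ starts in $X\setminus B'$, so it is bichromatic under $c'$.
Finally, a component of $F-X$ is connected in $F_c$ and avoids $W$.
Its image under $g$ therefore lies in a box of side less than $M$.
\end{proof}

\subsection{Spreading out a small set}

A frame is small, but a layout may pack it densely in places, while Lemma~\ref{lem:place} offers only a fraction $\gamma$ of the points in each region.
We therefore need to expand the crowded places by a Lipschitz map.
In the plane, a stronger form of the next lemma is due to Fischer and Kneuss~\cite{FK}.
The proof below uses an idea of De Philippis and Rindler~\cite{DPR}, who combined positivity with a weak-type estimate.
We write $\TT^d=\mathbb R^d/\mathbb Z^d$, and $|E|$ for the measure of $E$.

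\begin{lemma}\label{lem:spread}
For every $d\geq1$ and $\Lambda\geq1$ there exist $L,\eps_1>0$ such that the following holds.
For every measurable $E\subseteq\TT^d$ with $|E|\leq\eps_1$, there is an $L$-bi-Lipschitz homeomorphism of $\TT^d$ whose Jacobian is at least $\Lambda$ almost everywhere on $E$.
\end{lemma}

\begin{proof}
Let $A=A(d)$ be large.
We first show that, if $|E|\leq1/4$, then some $A$-Lipschitz map $v\colon\TT^d\to\mathbb R^d$ satisfies $\dv v\geq1/2$ almost everywhere on $E$.

Let $\mathcal V$ be the set of all $A$-Lipschitz maps $v$.
The set $\{\dv v:v\in\mathcal V\}$ is convex, and it is weakly compact in $L^2$ by the Arzel\`a--Ascoli theorem.
So $\mathcal K=\{\dv v-h:v\in\mathcal V,\ h\in L^2,\ h\geq0\}$ is closed and convex.
It suffices to show that $\mathbf 1_E-1/2\in\mathcal K$.
If not, there is $\mu\in L^2$ with $\int\mu(\mathbf 1_E-1/2)>\sup_{u\in\mathcal K}\int\mu u$.
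Finiteness of the supremum forces $\mu\geq0$, and we normalise so that $\int\mu=1$.
Then
\begin{equation}\label{eq:dual}
\int_E\mu>\frac12\qquad\text{and}\qquad\int\mu\dv v<\frac12\quad\text{for all }v\in\mathcal V.
\end{equation}
By the Hahn--Banach and Riesz theorems, there are signed measures $\nu_{ij}$ of total variation at most $1/A$ such that $\int\mu\dv v=\sum_{i,j}\int\partial_iv_j\,\mathrm d\nu_{ij}$ for all smooth $v$.
Taking for $v$ the gradients of trigonometric functions gives
\[\widehat\mu(\xi)=\sum_{i,j}\frac{\xi_i\xi_j}{|\xi|^2}\,\widehat{\nu_{ij}}(\xi)\qquad(\xi\in\mathbb Z^d\setminus\{0\}).\]
By classical Calder\'on--Zygmund theory~\cite{CZ}, the Fourier multipliers $\xi_i\xi_j/|\xi|^2$ (taken to be $0$ at the origin) are of weak type $(1,1)$ on $\TT^d$.
Apply this after convolving with the Fej\'er kernel of order $t$.
For the Fej\'er mean $\mu_t$ of $\mu$, we find that the set where $|\mu_t-1|>1/16$ has measure $O_d(1/A)$, which is at most $1/16$.
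Since $\mu_t\geq0$, it follows that $\int(1-\mu_t)_+\leq1/8$.
As $\int\mu_t=1$, also $\int(\mu_t-1)_+\leq1/8$, and so $\int_E\mu_t\leq3/8$.
Letting $t\to\infty$ contradicts~\eqref{eq:dual}.

For a small constant $\tau=\tau(d)>0$, the map $z\mapsto z+\tau v(z)$ is a $2$-bi-Lipschitz homeomorphism of $\TT^d$.
Its Jacobian is $1+\tau\dv v+O_d(\tau^2)\geq1+\tau/4$ almost everywhere on $E$, and the image of $E$ has measure at most $2^d|E|$.
Choose $j$ with $(1+\tau/4)^j\geq\Lambda$, and compose $j$ such maps, each constructed for the current image of $E$.
This proves the lemma with $L=2^j$ and $\eps_1=2^{-dj}/4$.
\end{proof}

\begin{lemma}\label{lem:thin}
There exist $\eps_2,C_2>0$, depending only on $d$ and $\gamma$, such that the following holds.
Let $J$ be a graph on at most $\eps_2n$ vertices with an $s$-layout $g$ in $[m]^d$, where $n\leq sm^d\leq2n$.
If $nr^d\geq C_2(s+\log n)$, then a.a.s.\ $J\subseteq G^d(\gamma n,r)$.
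\end{lemma}

\begin{proof}
Assume that $r<\sqrt d$.
Let $\kappa=\gamma/(4\cdot3^d)$, take $L$ and $\eps_1$ from Lemma~\ref{lem:spread} with $\Lambda=2/\kappa$, and let $\eps_2=\eps_1\kappa/L^d$.
For $x\in V(J)$, let $Q_x$ be the cell of side $1/m$ indexed by $g(x)$.
Let $\rho=(m^d/n)\sum_x\mathbf 1_{Q_x}$, viewed as a function on $\TT^d$.
Then $\rho\leq2$ and $\int\rho\leq\eps_2$, so $E=\{\rho>\kappa/L^d\}$ has measure at most $\eps_1$.

Let $f$ be the map that Lemma~\ref{lem:spread} gives for $E$.
Its Jacobian is at least $2/\kappa$ on $E$ and at least $L^{-d}$ elsewhere, so it pushes $\rho$ forward to a density bounded by $\kappa$.
Compose $f$ with the map $\TT^d\to[0,1]^d$ given in each coordinate by $z\mapsto2\dist(z,\mathbb Z)$, which is $2$-Lipschitz and preserves measure.
We obtain a $2L$-Lipschitz map $h\colon[0,1]^d\to[0,1]^d$ which also pushes $\rho$ forward to a density bounded by $\kappa$.

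Now use cells of side $\ell=1/\lceil3\sqrt d/r\rceil\geq r/(4\sqrt d)$.
Since $1/m\leq(s/n)^{1/d}$, for large $C_2$ we have $\ell\geq2L\sqrt d/m$ and $\gamma n\ell^d\geq16\log n$.
Thus a.a.s.\ every cell contains at least $\gamma n\ell^d/2$ vertices of $G^d(\gamma n,r)$.

Assign each $x$ to a cell containing the image under $h$ of the centre of $Q_x$.
Then $h(Q_x)$ lies in the cube of side $3\ell$ concentric with this cell.
Each $x$ contributes mass $1/n$ to $\rho$, so at most $\kappa(3\ell)^dn=\gamma n\ell^d/4$ vertices are assigned to any cell.
We may therefore map the vertices of $J$ injectively into their cells.
For adjacent $x$ and $y$, the images of the centres of $Q_x$ and $Q_y$ are at distance at most $\ell$.
So $x$ and $y$ are mapped to points at distance at most $\ell+2\sqrt d\,\ell\leq r$.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:width}\ref{width:up}]
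Choose $\eps$ and $M$ with $(\Delta+1)^2\eps+d/M\leq\min\{\eps_0,\eps_2\}$.
Let $s=w_d^{k,\eps}(F)$, attained by a colouring $c$ and a layout $g$ in $[m]^d$; note that $n\leq sm^d\leq2n$.
Lemma~\ref{lem:frame} gives a $(\min\{\eps_0,\eps_2\},M^ds)$-frame $(c',X)$ such that $g$ restricts to an $s$-layout of $F_{c'}[X]$.
For large $C$, Lemmas~\ref{lem:thin} and~\ref{lem:place} show that this frame a.a.s.\ has a placement, and Lemma~\ref{lem:fill} completes the embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\eps$ be small and $C$ large, and assume that $r<\sqrt d$.

\ref{sparse:comp} With $B=V(F)\setminus c^{-1}(1)$, the pair $(c,B)$ is an $(\eps,s)$-frame.
Use cells of side $1/\lceil\sqrt d/r\rceil$, which are cliques.
If there are $N$ cells, then $K\coloneqq\gamma n/N\geq100s$.
Except with probability at most $2^N\e^{-\gamma n/16}\leq\e^{-\gamma n/20}$, at least half of the cells contain at least $K/2$ vertices of $G^d(\gamma n,r)$.
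In that case we can pack the components of $F_c[B]$ greedily into these cells.
Indeed, we could only be stuck once each of them had more than $K/4$ used vertices, and $|B|\leq\gamma n/8$.
By Lemma~\ref{lem:place},
\begin{equation}\label{eq:exp}
\PP[(c,B)\text{ has no placement}]\leq2\e^{-\gamma n/20},
\end{equation}
and Lemma~\ref{lem:fill} finishes the proof.

\ref{sparse:band} Cutting an ordering of bandwidth at most $s$ into intervals of length $s$ gives an $s$-layout of $F_c$ in $\mathbb Z$.
By Lemma~\ref{lem:frame}, for some constant $M$ there is a $(\min\{\eps_0,\gamma/2\},Ms)$-frame $(c',X)$ such that $F_{c'}[X]$ has bandwidth at most $s$.
As $d\geq2$ and $\gamma n(r/3s)^d\geq\gamma(C/3)^d$ is large, a.a.s.\ $G^d(\gamma n,r/(3s))$ has a component on at least $\gamma n/2$ vertices~\cite[Chapter~10]{Penrose}.
The cube of a connected graph has a Hamilton path~\cite{Sek}.
By the triangle inequality, $G^d(\gamma n,r)$ then contains the $s$-th power of a path on $\gamma n/2$ vertices, and hence $F_{c'}[X]$.
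Now apply Lemmas~\ref{lem:place} and~\ref{lem:fill}.
\end{proof}

\section{Graphs with an excluded minor}\label{sec:minor}

We use the following published results.
All constants depend only on $\Delta$ and $t$, except that $s_0$ also depends on $\eps'$.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A graph of maximum degree at most $\Delta$ has a $k$-colouring whose monochromatic components have at most $b$ vertices, where $k=2$ if its treewidth is at most $t$~\cite{ADOV}, and $k=3$ if it is $K_t$-minor-free~\cite{LO}.
\item\label{M2} For every $\eps'>0$, one can delete at most $\eps'n$ vertices from any $n$-vertex $K_t$-minor-free graph so that all remaining components have at most $s_0$ vertices. This follows by iterating the separator theorem of~\cite{AST}.
\item\label{M3} There are at most $A^j$ unlabelled $K_t$-minor-free graphs on $j$ vertices~\cite{AFS}.
\item\label{M4} A $K_t$-minor-free graph of maximum degree at most $\Delta$ has a tree-decomposition and a partition into layers $V_0,V_1,\ldots$ such that edges join only equal or consecutive layers, and each bag has at most $\ell$ vertices in each layer~\cite[Section~3]{DEMWW}.
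\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
For~\ref{minor:tw} take $k=2$, and recall that graphs of treewidth at most $t$ are $K_{t+2}$-minor-free.
For~\ref{minor:half} take $k=3$.
Let $\eps>0$ be small and let $F$ be one of the graphs to be embedded.
Colour $F$ as in~\ref{M1}, and let $Y$ be the deleted set in~\ref{M2} for $\eps'=\eps/((\Delta+1)b^2)$.

Let $Y'$ be the union of the monochromatic components which meet $Y$.
Let $B$ be the union of the monochromatic components which meet $N_F[Y']$ and do not have colour $1$.
Then $|B|\leq\eps n$.
Give colour $1$ to all vertices outside $B$, obtaining an $\eps$-lopsided colouring $c$.
If $y\in Y\setminus B$, then $y$ originally had colour $1$, and all neighbours of its original monochromatic component lie in $B$.
So every component of $F_c$ either is an original monochromatic component or avoids $Y$.
In both cases it has at most $s\coloneqq\max\{b,s_0\}$ vertices.

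Whether the frame $(c,B)$ has a placement depends only on the isomorphism type of the coloured graph $F[N_F[B]]$, which has at most $(\Delta+1)\eps n$ vertices.
By~\ref{M3}, for small $\eps$ there are at most $\e^{\gamma n/40}$ such types.
If $nr^d$ is a large multiple of $s$, then~\eqref{eq:exp} and a union bound show that a.a.s.\ all these frames have placements.
Lemma~\ref{lem:fill} now gives~\ref{minor:tw} and~\ref{minor:half}.

For~\ref{minor:all}, note first that
\begin{equation}\label{eq:band}
w_d(J)\leq2^db'+1\quad\text{if $J$ has $n$ vertices and bandwidth at most }b'\in[n].
\end{equation}
To see this, take $m=\lfloor(n/b')^{1/d}\rfloor$, cut the ordering into intervals of length $\lceil n/m^d\rceil\geq b'$, and place them along a Hamilton path of the grid $[m]^d$.
By Theorem~\ref{thm:width}\ref{width:up} with $k=2$, it therefore suffices to find, for each fixed integer $M\geq2$, a $(1/M)$-lopsided $2$-colouring $c$ such that $F_c$ has bandwidth $\exp(O(\sqrt{\log n}))$.

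Take a tree-decomposition and layers as in~\ref{M4}.
Let $q=\lceil\exp(\sqrt{\log n})\rceil$ and $h=\lfloor\sqrt{\log n}\rfloor+1$, so $q^h>n$.
Every $P\subseteq V(F)$ has a subset $S(P)$, covered by at most $q$ bags, such that all components of $F[P\setminus S(P)]$ have at most $|P|/q$ vertices.
(Repeatedly take a deepest bag whose subtree contains more than $|P|/q$ remaining vertices of $P$, and discard that subtree.)
Group these components into at most $3q$ sets of size at most $|P|/q$, the \emph{children} of $P$.

Starting from $V(F)$ at level $0$, this defines \emph{pieces} at each level, and there are no non-empty pieces at level $h$.
Let $S_j$ be the union of the sets $S(P)$ over the pieces $P$ of level $j-1$.
Then $S_1,\ldots,S_h$ partition $V(F)$, and every connected subgraph which avoids $S_1\cup\dots\cup S_j$ lies in one piece of level $j$.
Define
\[f(v)\coloneqq\min_{j\in[h]}\big(j+\dist_F(v,S_j)\big)\in[h].\]
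The values of $f$ at adjacent vertices differ by at most $1$.
Choose a residue modulo $M$ which $f$ takes at most $n/M$ times, give colour $2$ to the corresponding vertices, and give colour $1$ to the rest.

Let $D$ be a monochromatic component and let $i$ be the minimum of $f$ on $D$.
Then $f<i+M$ on $D$.
Also $D$ avoids $S_1\cup\dots\cup S_{i-1}$, so it lies in one piece $P$ of level $i-1$.
Given $v\in D$, write $f(v)=j+\dist_F(v,u)$ with $u\in S_j$, so that $j<i+M$.
By minimality, a shortest path from $v$ to $u$ avoids $S_1\cup\dots\cup S_{j-1}$.
Hence $u\in S(P')$, where $P'$ is the piece of level $j-1$ containing $v$.

The piece $P'$ either contains $P$ or is a descendant of $P$ fewer than $M$ levels below it.
This leaves at most $h+M(3q)^M$ possibilities for $P'$.
As $\dist_F(v,u)\leq h$, the number of vertices of $D$ in any one layer is at most
\[\big(h+M(3q)^M\big)\cdot q\ell\cdot(2h+1)\cdot(\Delta+1)^h=\exp\big(O(\sqrt{\log n})\big).\]
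Listing each monochromatic component layer by layer gives the required bandwidth.
\end{proof}

\section{Threshold lower bounds}\label{sec:lower}

If $H_n$ is $k$-partite and $F\subseteq H_n\cup G$, then $F_c\subseteq G$ for some $k$-colouring $c$.
When $H_n=K^n_{\alpha}$, this colouring may be taken to be $\alpha$-lopsided.
We use this observation throughout.

\begin{proof}[Proof of Theorem~\ref{thm:width}\ref{width:low}]
As $w_d^{2,\alpha'}(F)\leq n$, the hypothesis implies that $r\leq1$.
Let $r'=\max\{r,(6\log n/n)^{1/d}\}$ and $m=\lfloor1/r'\rfloor$.
A.a.s.\ every cell of side $1/m$ contains at most $2n/m^d$ vertices.
In that case, if $F_c\subseteq G^d(n,r)$, sending each vertex to the index of its cell gives a $\lfloor2n/m^d\rfloor$-layout of $F_c$ in $[m]^d$.
Thus $w_d(F_c)\leq2n/m^d\leq2^{d+4}(nr^d+\log n)$, and so $c$ is not an $\alpha'$-lopsided $2$-colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:geo}]
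Let $\eps<1/2$ be small enough for Theorem~\ref{thm:width} with $k=2$ and for Theorem~\ref{thm:bin}.
If $w_d^{2,\eps}(F)>2^{d+4}(nr^d+\log n)$, then the probability on the right is $o(1)$ by Theorem~\ref{thm:width}\ref{width:low}.
Otherwise $w_d^{2,\eps}(F)+\log n=O(nr^d)$, because $nr^d\geq\log n$.
For large $C$, the probability on the left is then $1-o(1)$ by Theorem~\ref{thm:width}\ref{width:up}.
\end{proof}

If $r=o(n^{-1/d})$, then a.a.s.\ $G^d(n,r)$ has $o(n)$ edges, by Markov's inequality.
For $\alpha<1/2$, a Hamilton path in $K^n_\alpha\cup G^d(n,r)$ needs at least $(1-2\alpha)n-1$ random edges.
Likewise, for $\alpha<3/4$, the construction in~\cite[Section~4]{EH} needs linearly many random edges to contain $\lfloor n/4\rfloor$ disjoint copies of $K_4$.
So the radius in Corollary~\ref{cor:minor} is optimal as claimed, for trees when $\Delta\geq2$ and for planar graphs when $\Delta\geq3$.

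\begin{proof}[Proof of Proposition~\ref{prop:hex}]
By Gale's $D$-dimensional Hex theorem~\cite{Gale}, every $D$-colouring of $T^D_L$ has a monochromatic component on at least $L$ vertices.

\ref{hex:two} Give colour $2$ to every $M$-th row of $T^2_L$.
This colouring is $(1/M)$-lopsided, and listing each monochromatic component column by column gives bandwidth at most $M$.
The upper bounds follow from Theorem~\ref{thm:sparse}\ref{sparse:band} when $d\geq2$, and from Theorem~\ref{thm:width}\ref{width:up} and~\eqref{eq:band} when $d=1$.
The lower bound for $d\geq2$ holds because $T^2_L$ has a Hamilton path.

For $d=1$, take $H_n=K^n_\alpha$ and $r=\log n/(4n)$, and split $[0,1]$ into intervals of length $r$.
Each is empty with probability $(1+o(1))n^{-1/4}$, and the events that the intervals are non-empty are negatively correlated.
So a.a.s.\ there is an empty interval among any $n^{1/3}$ consecutive ones.
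Also, a.a.s.\ each interval contains $O(\log n)$ vertices.
All components of $G^1(n,r)$ then have $O(n^{1/3}\log n)<L$ vertices, and the Hex theorem excludes a copy of $T^2_L$.

\ref{hex:high} Let $H_n$ be a balanced complete $k$-partite graph.
Choose cells of side greater than $r$ whose expected number of vertices is $o(L)$.
A.a.s.\ each has fewer than $L$ vertices.
Given a copy of $T^D_L$, colour each vertex by its part in $H_n$ and by the parities of the $d$ indices of its cell.
This uses $D$ colours.
A monochromatic edge belongs to $G^d(n,r)$ and therefore lies inside one cell, contradicting the Hex theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moment}]
Dubroff, Kahn and Park~\cite{DKP} proved that, for an absolute constant $A$, every graph $J$ on at most $n$ vertices is contained in $G(n,Ap_{\mathrm E}(J)(\log n)^3)$ with probability at least $1/2$.
Let $c$ attain $q_\eps(F)$.
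Taking a union of independent copies shows that a.a.s.\ $F_c\subseteq G(n,p/C)$, and the first statement follows from Theorem~\ref{thm:bin}.

For the second, let $c$ be any $\alpha$-lopsided $2$-colouring.
Since $p_{\mathrm E}(F_c)\geq q_\alpha(F)>0$, the graph $F_c$ has a non-empty subgraph $J$ without isolated vertices whose expected number of copies in $G(n,p)$ is at most $(\log n)^{-3|E(J)|}$.
Let $a_j$ be the number of isomorphism types of connected subgraphs of $F$ with $j$ edges.
Each is traced by a walk of length $2j$, so
\[a_j\leq\min\{n\Delta^{2j},(j+1)^{2j}\}\leq(O(\log n))^{2j}.\]
Summing over the possible types of $J$, the probability that any of them appears is at most
\[\prod_{j\geq1}\big(1-(\log n)^{-3j}\big)^{-a_j}-1=o(1).\qedhere\]
\end{proof}

Two cases in the geometric model are not settled by our results.

\begin{question}
Does Theorem~\ref{thm:main}\ref{main:geo} hold for all $r\geq n^{-1/d}$?
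\end{question}

\begin{question}
Let $d\geq2$ and $\alpha\in(0,1/2)$.
Does every planar graph of bounded degree have perturbed threshold $O(n^{-1/d})$?
\end{question}

\end{document}
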